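\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\glin{GL}
\DeclareMathOperator\stlin{St}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\End{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}[2]{{^{#1}\!{#2}}}

\title{A short proof of the coordinatization theorem for \(\mathsf A_\ell\)-commutator relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Voronetsky says that firm or reduced commutator relations of type \(\mathsf A_{\ell - 1}\), \(\ell \geq 4\), come from a unique associative algebra with a firm or, respectively, reduced Peirce decomposition. We give a short self-contained proof of both variants. We define one algebra by generators and relations and show, by letting it act on columns, that the root subgroups embed into it. The firm coordinate algebra is this algebra itself, and the reduced one is its quotient by the annihilator.
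\end{abstract}

\section{Introduction}

The multiplication of a unital associative ring \(A\) is visible in the group \(\glin(\ell, A)\) through the formula
\[[t_{ij}(a), t_{jk}(b)] = t_{ik}(ab)\]
for elementary transvections with distinct \(i\), \(j\), \(k\). A coordinatization theorem recovers a ring in this way from an abstract group with root subgroups. When the root subgroups are permuted by Weyl elements, such a theorem for \(\ell \geq 4\) is due to Shi \cite{shi}; see \cite{revisited, wiedemann} for other root systems and for the history of the subject.

Commutator relations also make sense without Weyl elements \cite{loos-neher}. The model example is then the group of units of a generalized matrix ring \(R = \bigoplus_{i, j} R_{ij}\). Its root subgroups only show the components \(R_{ij}\) with \(i \neq j\), so the problem is to find the diagonal. Voronetsky \cite[theorems 1 and 2]{a-comm} solved it for \(\ell \geq 4\). He proved that firm commutator relations come from a unique algebra with a firm Peirce decomposition, and reduced ones from a unique algebra with a reduced Peirce decomposition. These algebras need not be unital.

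The proof in \cite{a-comm} constructs the diagonal twice, from tensor products in the firm case and from pairs of endomorphisms in the reduced case. Each time the missing products are defined by hand, and associativity is checked for the fifteen patterns of coincidences among four indices. The firm case also needs a comparison of two presentations of the diagonal and a lemma from non-unital Morita theory. The sequel \cite{bc-comm} treats the more general type \(\mathsf{BC}_\ell\) by means of odd form rings.

Here we start from the algebra \(T\) generated by the root subgroups, with the known products as relations. It is associative by definition and maps onto every coordinate algebra, which quickly gives uniqueness. The main point is that the root subgroups do not collapse in \(T\). To see this we construct a module of columns, and there is only one module identity to check. The firm and the reduced coordinate algebras turn out to be \(T\) and \(T / \Ann(T)\). Thus theorems \ref{firm} and \ref{reduced} below, which are exactly the two theorems of \cite{a-comm}, both follow from theorem \ref{idem}, where the commutator relations are only assumed to be idempotent. Generation hypotheses of this kind, together with a non-degeneracy condition, are already used in \cite{bc-comm}, so our contribution is the proof rather than this extra generality.

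No outside results are used, but several ideas are borrowed. Proving by an explicit action that a presentation does not collapse is van der Waerden's method \cite{waerden}. The operator in lemma \ref{operator} is one half of the operator \(\langle x, y, z \rangle_{ij}\) from the reduced case of \cite{a-comm}, where it is also observed that one of its components determines the others. Both constructions of lemma \ref{standard} are standard in non-unital ring theory, compare \cite{quillen} and \cite[lemmas 3 and 4]{a-comm}. The proof of theorem \ref{firm} imitates the usual way of splitting central extensions of Steinberg groups \cite[\S 5]{milnor}.

\section{Non-unital algebras with Peirce decompositions}

Throughout, \(K\) is a unital commutative ring, algebras are associative \(K\)-algebras possibly without identity, and indices run from \(1\) to \(\ell\). We write \(XY\) for the additive group generated by the products \(xy\) with \(x \in X\), \(y \in Y\). The sign \(\otimes\) without a subscript means \(\otimes_{\mathbb Z}\), and \(M \otimes_A N\) is the quotient of \(M \otimes N\) by the relations \(ma \otimes n = m \otimes an\). The annihilator of an algebra \(R\) is the ideal \(\Ann(R) = \{x \in R \mid xR = Rx = 0\}\).

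A \textit{Peirce decomposition} of rank \(\ell\) is a decomposition \(R = \bigoplus_{i, j} R_{ij}\) into \(K\)-submodules with \(R_{ij} R_{jk} \leq R_{ik}\) and \(R_{ij} R_{kl} = 0\) for \(j \neq k\). As in \cite{a-comm}, it is
\begin{itemize}
\item \textit{idempotent} when \(R_{ij} R_{jk} = R_{ik}\) for all indices;
\item \textit{firm} when all multiplication maps \(R_{ij} \otimes_{R_{jj}} R_{jk} \to R_{ik}\) are bijective;
\item \textit{reduced} when it is idempotent and \(\Ann(R) = 0\).
\end{itemize}
For brevity we apply these adjectives to \(R\) itself, always meaning the given decomposition. A \textit{morphism} \(f \colon R \to S\) is an algebra homomorphism with \(f(R_{ij}) \leq S_{ij}\).

\begin{lemma} \label{standard}
Let \(R\) be an algebra with an idempotent Peirce decomposition.
\begin{enumerate}
\item The ideal \(\Ann(R)\) is the sum of its intersections with the \(R_{ij}\), and \(R / \Ann(R)\) is reduced.
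\item For a fixed index \(s\) the groups \(E_{ij} = R_{is} \otimes_{R_{ss}} R_{sj}\) form an idempotent Peirce decomposition of an algebra \(E\), and \(\mu \colon E \to R,\, a \otimes b \mapsto ab\) is a surjective morphism with \(\Ker(\mu) \leq \Ann(E)\).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If \(x = \sum_{i, j} x_{ij} \in \Ann(R)\) and \(y \in R_{jk}\), then the terms of \(0 = xy = \sum_i x_{ij} y\) lie in different components. Hence \(x_{ij} R = 0\), and likewise \(R x_{ij} = 0\). If \(xR + Rx \leq \Ann(R)\), then \(x \in \Ann(R)\) because \(R = R^2\).

(2) The group \(E = \bigoplus_{i, j} E_{ij}\) is an \(R\)-bimodule, and \(K\) acts on it through the first factor. For \(e = a \otimes b\) and \(e' = c \otimes d\) we have \(bc \in R_{ss}\), so
\[\mu(e)\, e' = abc \otimes d = a \otimes bcd = e\, \mu(e').\]
Take this element as \(ee'\). The product is \(K\)-bilinear, \(\mu\) is multiplicative, and \((ee')e'' = \mu(e)\, \mu(e')\, e'' = e(e'e'')\). The two expressions for the product give \(\Ker(\mu) \leq \Ann(E)\). Finally, \(\mu(E_{ij}) = R_{ij}\), so \(E_{ij} E_{kl} = R_{ij} E_{kl}\) is \(E_{il}\) for \(j = k\) and zero otherwise.
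\end{proof}

\section{Commutator relations and their universal algebra}

From now on \(\ell \geq 4\) and \(\Phi = \{\mathrm e_i - \mathrm e_j \mid i \neq j\}\) is the root system of type \(\mathsf A_{\ell - 1}\). Our conventions are \(\up xy = xyx^{-1}\) and \([x, y] = xyx^{-1}y^{-1}\). A group with \textit{\(\Phi\)-commutator relations} is a group \(G\) with subgroups \(U_\alpha\), \(\alpha \in \Phi\), such that \([U_\alpha, U_\beta] \leq U_{\alpha + \beta}\) if \(\alpha + \beta \in \Phi\) and \([U_\alpha, U_\beta] = 1\) if \(\alpha + \beta \notin \Phi \cup \{0\}\). In particular, the \textit{root subgroups} \(U_{ij} = U_{\mathrm e_i - \mathrm e_j}\) are abelian. The relations are \textit{\(K\)-linear} if the \(U_{ij}\) are given structures of \(K\)-modules such that the commutator maps \(U_{ij} \times U_{jk} \to U_{ik}\) are \(K\)-bilinear for distinct \(i\), \(j\), \(k\). We fix a group \(G\) with such relations.

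Let \(x \in U_{ij}\), \(y \in U_{jk}\), \(z \in U_{kl}\) with distinct \(i\), \(j\), \(k\), \(l\). Since \(x\) commutes with \(z\), and \(U_{jl}\) commutes with \(U_{ik}\) and \(U_{il}\), we have
\[\up x{[y, z]} = [[x, y]\, y, z] = \up{[x, y]}{[y, z]}\, [[x, y], z] = [[x, y], z]\, [y, z],\]
that is, \([x, [y, z]] = [[x, y], z]\). This is our only calculation in \(G\). Henceforth we regard the \(U_{ij}\) as separate modules, write them additively, and denote the commutator of \(x \in U_{ij}\) and \(y \in U_{jk}\) by \(xy \in U_{ik}\) for distinct \(i\), \(j\), \(k\). Thus
\[(xy)z = x(yz) \quad \text{for } x \in U_{ij},\ y \in U_{jk},\ z \in U_{kl} \text{ and distinct } i, j, k, l. \tag{A} \label{A}\]

In this notation the three conditions of \cite{a-comm} read as follows. The commutator relations are
\begin{itemize}
\item \textit{idempotent} when \(U_{ij} U_{jk} = U_{ik}\) for all distinct \(i\), \(j\), \(k\);
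\item \textit{firm} when they are idempotent and for all distinct \(i\), \(j\), \(k\), \(l\) the kernel of the multiplication map
\[(U_{ij} \otimes U_{jl}) \oplus (U_{ik} \otimes U_{kl}) \to U_{il} \tag{F} \label{F}\]
is generated by the elements \(xy \otimes z - x \otimes yz\) with \((x, y, z)\) in \(U_{ij} \times U_{jk} \times U_{kl}\) or in \(U_{ik} \times U_{kj} \times U_{jl}\);
\item \textit{reduced} when they are idempotent and for all distinct \(i\), \(j\), \(k\) the only \(x \in U_{ij}\) with \(x U_{jk} = 0\) and \(U_{ki} x = 0\) is \(x = 0\).
\end{itemize}

The \textit{Steinberg group} \(\stlin(R)\) of an algebra with a Peirce decomposition has generators \(x_{ij}(a)\), where \(i \neq j\) and \(a \in R_{ij}\), and relations
\begin{align*}
x_{ij}(a)\, x_{ij}(b) &= x_{ij}(a + b); \\
[x_{ij}(a), x_{kl}(b)] &= 1 \text{ for } j \neq k,\ i \neq l; \\
[x_{ij}(a), x_{jk}(b)] &= x_{ik}(ab) \text{ for } i \neq k.
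\end{align*}
The maps \(x_{ij}\) are injective, since the elements \(1 + a\) of the unitalization of \(R\) satisfy the same relations. A \textit{coordinatization} of \(G\) consists of an algebra \(R\) with an idempotent Peirce decomposition of rank \(\ell\) and a homomorphism \(\pi \colon \stlin(R) \to G\) such that the maps \(\pi \circ x_{ij}\) are \(K\)-linear isomorphisms \(R_{ij} \to U_{ij}\). It is called firm or reduced if \(R\) is so. An isomorphism \((R, \pi) \to (R', \pi')\) is a bijective morphism \(f \colon R \to R'\) with \(\pi = \pi' \circ \stlin(f)\).

For any additive maps \(R_{ij} \to U_{ij}\) the first two Steinberg relations hold in \(G\) automatically. So a coordinatization is the same as a \textit{coordinate algebra}: an algebra \(R\) with an idempotent Peirce decomposition and \(K\)-linear identifications \(R_{ij} = U_{ij}\) for \(i \neq j\) that respect the products \(U_{ij} \times U_{jk} \to U_{ik}\). Isomorphisms of coordinatizations are the bijective morphisms identical on all \(U_{ij}\). As \(R_{ii} = R_{ij} R_{ji}\), the \(U_{ij}\) generate \(R\). Hence there is at most one isomorphism between two coordinatizations.

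We now define the universal algebra. Let \(F_{ij}\) be the direct sum of the modules
\[U_{i_0 i_1} \otimes_K U_{i_1 i_2} \otimes_K \dots \otimes_K U_{i_{n - 1} i_n}\]
over all sequences \(i = i_0, i_1, \ldots, i_n = j\) with \(n \geq 1\) and distinct adjacent terms. Then \(F = \bigoplus_{i, j} F_{ij}\) is an algebra with a Peirce decomposition, where \(F_{ij} \times F_{jk} \to F_{ik}\) is concatenation. Let \(T\) be its quotient by the ideal generated by the elements \(x \otimes y - xy \in F_{ik}\) for \(x \in U_{ij}\), \(y \in U_{jk}\), and distinct \(i\), \(j\), \(k\). Each of these elements lies in one component, so \(T\) inherits a Peirce decomposition. Denote the natural maps \(U_{ij} \to T_{ij}\) by \(\iota\).

By construction, if \(S\) is an algebra with a Peirce decomposition, then any \(K\)-linear maps \(U_{ij} \to S_{ij}\) that respect the products \(U_{ij} \times U_{jk} \to U_{ik}\) extend along \(\iota\) to a unique morphism \(T \to S\). In particular, every coordinate algebra \(R\) has a canonical morphism \(p \colon T \to R\).

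\begin{lemma} \label{span}
If the commutator relations are idempotent, then \(T\) is idempotent and \(\iota \colon U_{ij} \to T_{ij}\) is surjective for all \(i \neq j\).
\end{lemma}
\begin{proof}
Put \(W_{ij} = \iota(U_{ij})\) for \(i \neq j\), and let \(i\), \(j\), \(k\) be distinct. We have \(W_{ij} W_{jk} = W_{ik}\), hence \(W_{ij} W_{ji} = W_{ij} W_{jk} W_{ki} = W_{ik} W_{ki}\). So \(W_{ii} = W_{ij} W_{ji}\) does not depend on \(j\). Next,
\[W_{ii} W_{ij} = W_{ik} W_{ki} W_{ij} = W_{ik} W_{kj} = W_{ij},\]
symmetrically \(W_{ji} W_{ii} = W_{ji}\), and \(W_{ii} W_{ii} = W_{ii} W_{ij} W_{ji} = W_{ii}\). Thus \(W_{ab} W_{bc} = W_{ac}\) for all indices. The sum of the \(W_{ab}\) is therefore a subalgebra containing the generators, and \(W_{ab} = T_{ab}\).
\end{proof}

\begin{lemma} \label{unique}
For every coordinate algebra \(R\) the morphism \(p \colon T \to R\) is surjective. Its kernel is zero if \(R\) is firm and equals \(\Ann(T)\) if \(R\) is reduced. Consequently, up to a unique isomorphism \(G\) has at most one firm and at most one reduced coordinatization.
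\end{lemma}
\begin{proof}
The morphism is surjective because the \(U_{ij}\) generate \(R\). The commutator relations are idempotent since \(R\) is, so lemma \ref{span} and the equality \(p \iota = \id\) show that \(p\) maps \(T_{ij}\) bijectively onto \(R_{ij}\) for \(i \neq j\).

Let \(R\) be firm and \(i \neq j\). Since \(T_{jj} \to R_{jj}\) is onto, \(p\) identifies \(T_{ij} \otimes_{T_{jj}} T_{ji}\) with \(R_{ij} \otimes_{R_{jj}} R_{ji}\). Hence the composite of the surjections
\[T_{ij} \otimes_{T_{jj}} T_{ji} \to T_{ii} \to R_{ii}\]
is bijective, and \(p\) is injective on \(T_{ii}\) as well.

Let \(R\) be reduced. Then \(p(\Ann(T)) \leq \Ann(R) = 0\). Conversely, \(\Ker(p)\) lies in \(\bigoplus_i T_{ii}\). So its products on either side with \(T_{jk}\), \(j \neq k\), lie in \(\Ker(p) \cap T_{jk} = 0\). These \(T_{jk}\) generate \(T\), whence \(\Ker(p) \leq \Ann(T)\).
\end{proof}

\section{Coordinatization theorems}

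In this section the commutator relations are idempotent. Fix an index \(s\). We are going to make \(T\) act on a module \(V = \bigoplus_i V_i\), which plays the role of the \(s\)-th column. Put \(V_i = U_{is}\) for \(i \neq s\). For the missing entry \(V_s\) we take the \(K\)-module of all families \(d\) of \(K\)-linear maps \(U_{is} \to U_{is},\, x \mapsto xd\), one for each \(i \neq s\), such that
\[(ux)d = u(xd) \quad \text{for } u \in U_{ab},\ x \in U_{bs} \tag{C} \label{C}\]
whenever \(a\), \(b\), \(s\) are distinct. It contains the identity family \(1\). Since \(U_{as} = U_{ab} U_{bs}\), \textit{an element of \(V_s\) is determined by its action on any single \(U_{bs}\)}.

\begin{lemma} \label{operator}
For \(j \neq s\), \(y \in U_{sj}\), and \(z \in U_{js}\) there is a unique element \(yz \in V_s\) such that \(x(yz) = (xy)z\) for all \(i \notin \{s, j\}\) and \(x \in U_{is}\). It depends \(K\)-bilinearly on \(y\) and \(z\).
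\end{lemma}
\begin{proof}
Uniqueness follows from the preceding remark, and bilinearity follows from uniqueness. For existence, choose \(k \notin \{s, j\}\). The required property is additive in \(z\), so we may assume that \(z = vw\) with \(v \in U_{jk}\), \(w \in U_{ks}\). For \(x \in U_{is}\) put
\[xd = \begin{cases} (xy)(vw) & \text{if } i \neq j, \\ (x(yv))w & \text{if } i \neq k. \end{cases}\]
When both formulas apply, the indices \(i\), \(s\), \(j\), \(k\) are distinct and both give \(((xy)v)w\) by (\ref{A}). It remains to check (\ref{C}).

If \(j \notin \{a, b\}\), then \(((ux)y)z = (u(xy))z = u((xy)z)\) by (\ref{A}), which is (\ref{C}). If \(k \notin \{a, b\}\), the same calculation works with \(yv\) and \(w\) in place of \(y\) and \(z\). If \(\{a, b\} = \{j, k\}\), choose \(c \notin \{s, j, k\}\). We may assume that \(u = u'u''\) with \(u' \in U_{ac}\), \(u'' \in U_{cb}\). We already know (\ref{C}) for \(u'\) and \(u''\), so
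\[(ux)d = (u'(u''x))d = u'(u''(xd)) = u(xd). \qedhere\]
\end{proof}

\begin{theorem} \label{idem}
If \(\ell \geq 4\) and \(G\) has idempotent \(K\)-linear \(\Phi\)-commutator relations, then the maps \(\iota \colon U_{ij} \to T_{ij}\) are bijective and make \(T\) a coordinate algebra of \(G\).
\end{theorem}
\begin{proof}
By lemma \ref{span} we only have to prove that \(\iota\) is injective on every \(U_{is}\). Fix \(s\) and take \(V\) as above. For all \(i \neq j\) there is a \(K\)-bilinear product \(U_{ij} \times V_j \to V_i\): it is the given one if \(s \notin \{i, j\}\), the evaluation \((x, d) \mapsto xd\) if \(j = s\), and the one from lemma \ref{operator} if \(i = s\). We claim that
\[(xy)v = x(yv) \quad \text{for } x \in U_{ij},\ y \in U_{jk},\ v \in V_k \text{ and distinct } i, j, k.\]
This is (\ref{A}) if \(s \notin \{i, j, k\}\), it is (\ref{C}) if \(k = s\), and it is lemma \ref{operator} if \(j = s\). If \(i = s\), then both sides lie in \(V_s\), so it suffices to compare them on \(U_{ms}\) for one index \(m \notin \{s, j, k\}\). For \(w \in U_{ms}\), lemma \ref{operator} and (\ref{A}) give
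\[w((xy)v) = (w(xy))v = ((wx)y)v = (wx)(yv) = w(x(yv)).\]

The algebra \(\End_K(V)\) has a Peirce decomposition with the components \(\operatorname{Hom}_K(V_j, V_i)\). By the claim, our products extend to a morphism \(T \to \End_K(V)\). For \(x \in U_{is}\) the image of \(\iota(x)\) sends \(1 \in V_s\) to \(x \in V_i\). Hence \(\iota(x) = 0\) implies \(x = 0\).
\end{proof}

We now identify \(U_{ij}\) with \(T_{ij}\) for \(i \neq j\).

\begin{theorem} \label{firm}
If \(\ell \geq 4\) and \(G\) has firm \(K\)-linear \(\Phi\)-commutator relations, then \(G\) has a firm coordinatization, unique up to a unique isomorphism. Its algebra is \(T\).
\end{theorem}
\begin{proof}
In view of theorem \ref{idem} and lemma \ref{unique}, we have to show that \(T\) is firm. This means that for every \(s\) the morphism \(\mu \colon E \to T\) from lemma \ref{standard}(2), where \(E_{ij} = T_{is} \otimes_{T_{ss}} T_{sj}\), is bijective.

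As \(\mu\) is onto and \(\Ker(\mu) \leq \Ann(E)\), the rule \(\mu(e) * \mu(e') = ee'\) defines a biadditive map \(T \times T \to E\). It satisfies
\[\mu(x * y) = xy, \qquad (xy) * z = x * (yz).\]
Given \(i \neq l\), choose \(j\) and \(k\) so that all four indices are distinct. By firmness, the map \(x \otimes y \mapsto x * y\) vanishes on the kernel of the surjection (\ref{F}). It therefore induces an additive map \(\sigma \colon U_{il} \to E_{il}\) with \(\mu \sigma = \id\), and \(\sigma\) is onto because \(E_{il} = E_{ij} E_{jl}\). So \(\mu\) maps \(E_{il}\) bijectively onto \(U_{il}\).

These bijections make \(E\) a coordinate algebra. By lemma \ref{unique} the canonical morphism \(p \colon T \to E\) is surjective, and \(\mu p = \id\) since this holds on the generators. Hence \(\mu\) is bijective.
\end{proof}

\begin{theorem} \label{reduced}
If \(\ell \geq 4\) and \(G\) has reduced \(K\)-linear \(\Phi\)-commutator relations, then \(G\) has a reduced coordinatization, unique up to a unique isomorphism. Its algebra is \(T / \Ann(T)\).
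\end{theorem}
\begin{proof}
The algebra \(T\) is a coordinate algebra by theorem \ref{idem}, and \(\Ann(T) \cap U_{ij} = 0\) for \(i \neq j\) because the relations are reduced. So \(T / \Ann(T)\) is a reduced coordinate algebra by lemma \ref{standard}(1). It is unique by lemma \ref{unique}.
\end{proof}

For completeness we recall why the hypotheses of these theorems are necessary, compare \cite[lemma 6]{a-comm}. Let \(R\) be a coordinate algebra, so that the relations are idempotent, and let \(i\), \(j\), \(k\), \(l\) be distinct. If \(x \in R_{ij}\) satisfies \(x R_{jk} = R_{ki} x = 0\), then \(x \in \Ann(R)\), because \(R_{jm} = R_{jk} R_{km}\) and \(R_{mi} = R_{mk} R_{ki}\) for all \(m\). So the relations are reduced if \(R\) is.

Now let \(R\) be firm, and let \(M\) be the quotient of the domain of (\ref{F}) by the elements listed there. The group \(R_{ij} \otimes R_{jl}\) maps onto \(M\) since \(R_{ik} = R_{ij} R_{jk}\). In \(M\) we have \(xyz \otimes w = xy \otimes zw = x \otimes yzw\) for \(x \in R_{ij}\), \(y \in R_{jk}\), \(z \in R_{kj}\), \(w \in R_{jl}\). As \(R_{jj} = R_{jk} R_{kj}\), the bijection \(R_{ij} \otimes_{R_{jj}} R_{jl} \to R_{il}\) factors through a surjection onto \(M\). Hence \(M \to R_{il}\) is bijective and the relations are firm.

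\end{document}
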